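\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\Bcy}{B^{\mathrm{cy}}}
\DeclareMathOperator{\thh}{THH}
\DeclareMathOperator{\hh}{HH}
\DeclareMathOperator{\tc}{TC}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\TF}{TF}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
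\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sh}{sh}

\title[Algebraic $K$-theory of $\thh(A)$]{Algebraic $K$-theory of $\thh(A)$ for imperfect fields, smooth algebras and rings of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bay{\i}nd{\i}r and Moulinos computed the algebraic $K$-theory of the ring spectrum $\thh(k)$ for a perfect field $k$ of characteristic $p$. We compute $K_*(\thh(A),A)$ for every field of characteristic $p$, for every $F$-finite regular $\fp$-algebra and, $p$-adically, for every smooth algebra over a perfectoid ring. In coordinates the answer is an explicit sum of big de Rham--Witt groups. Without coordinates it is the cohomology of twisted de Rham--Witt sheaves on the blow-up of the cotangent bundle along its zero section. For the ring of integers of a number field we show that these groups are finite, and we compute the quotient of the orders in degrees $2i$ and $2i-1$.
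\end{abstract}
\maketitle

\section{Introduction}

Topological Hochschild homology usually enters algebraic $K$-theory as the target of a trace map. For a commutative ring $A$, however, $\thh(A)$ is a connective ring spectrum and has a $K$-theory of its own. This splits as the sum of $K(A)$ and a relative term $K(\thh(A),A)$. For a perfect field $k$ of characteristic $p$, Bay{\i}nd{\i}r and Moulinos \cite[Theorem 1.2]{BM} proved that
\begin{equation}\label{eq BM}
K_{2r+1}(\thh(k),k)\cong\W_r(k),\qquad K_{2r}(\thh(k),k)=0,
\end{equation}
and they proposed the case of perfectoid rings as a next step.

Their proof uses that $\thh(k)$ is the free $E_1$ $k$-algebra $k[u]$ on a class of degree $2$, and later work has concentrated on such algebras. Land and Tamme \cite{LT} identified the relative $K$-theory of $A[u]$, up to a shift, with that of the coordinate axes over $A$. Hesselholt \cite{Hes07} had computed the latter for regular $\fp$-algebras, and the calculations of Sulyma \cite{Sul21} give the same answer for perfectoid rings. Angelini-Knoll and Bay{\i}nd{\i}r \cite{AKB} study ring spectra with homotopy ring $k[x_{2m}]$. These results do not apply to $\thh(A)$ once $A$ has nonzero differential forms, since then $\thh(A)$ has homotopy in odd degrees. This happens for every imperfect field, and for these fields \eqref{eq BM} is false.

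In this paper we remove the perfectness hypothesis. We call an $R$-algebra $A$ \emph{admissible} in either of the following cases:
\begin{enumerate}
\item[(a)] $R=\fp$ and $A$ is a regular noetherian ring;
\item[(b)] $R$ is a perfectoid ring and $A$ is smooth over $R$.
\end{enumerate}
In case (b), $K$-theory and de Rham--Witt forms are $p$-completed. In case (a) the results are integral. We write $\W_r\Omega^j_A$ for the big de Rham--Witt forms of length $r$ relative to $R$.

Given a set $I$, consider finitely supported families $\bn=(n_i)_{i\in\{0\}\sqcup I}$ of nonnegative integers. Put $|\bn|=\sum n_i$. Let $s(\bn)$ be the number of nonzero entries, and let $e(\bn)$ be the number of nonzero entries with index in $I$. We call $\bn$ \emph{primitive} if its entries have greatest common divisor $1$.

\begin{thm}\label{thm coordinates}
Let $A$ be admissible and let $(a_i)_{i\in I}$ be elements such that the $da_i$ form a basis of $\Omega^1_{A/R}$. For instance, $A$ may be any field of characteristic $p$ with a $p$-basis. For every $q$ there is an isomorphism
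\[
K_q(\thh(A),A)\cong\bigoplus_{\bn\ \mathrm{primitive}}\ \bigoplus_{r\geq1}\ \bigoplus_{j=0}^{s(\bn)-1}
\Big(\W_{\lfloor r/|\bn|\rfloor}\Omega_A^{\,q+e(\bn)-j-2r-1}\Big)^{\oplus\binom{s(\bn)-1}{j}},
\]
natural for maps that preserve the $a_i$.
\end{thm}

For $I=\emptyset$ and $A=k$ perfect this is \eqref{eq BM}. The next result needs no coordinates. It applies to every smooth algebra over a perfectoid ring and to every $F$-finite regular $\fp$-algebra, one connected component at a time. Components on which $\Omega^1_{A/R}=0$ are covered by Theorem \ref{thm coordinates}.

\begin{thm}\label{thm blowup}
Let $A$ be admissible with $\Omega^1_{A/R}$ projective of finite rank $d\geq1$. Let $Y$ be the total space of the cotangent bundle of $\Spec A$, and let $\tY$ be its blow-up along the zero section, with exceptional divisor $E$. If $d\geq2$, then
\[
K_q(\thh(A),A)\cong\bigoplus_{r\geq1}H^{d-1}\big(\tY,\ \W_r\Omega_{\tY}^{\,q+d-2r-1}(E)\big),
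\]
where $(E)$ denotes the twist by the Teichm\"uller lift of $\OO(E)$. If $d=1$, the same holds after dividing the $r$th summand by the image of $H^0(Y,\W_r\Omega_Y^{q-2r})$.
\end{thm}

Rings of integers are not admissible, and their $\thh$ is not formal over the ring. For them we prove the following.

\begin{thm}\label{thm integers}
Let $F$ be a number field with discriminant $\Delta_F$. The groups $K_q(\thh(\OO_F),\OO_F)$ are finite, and for every $i\geq1$,
\[
\frac{|K_{2i}(\thh(\OO_F),\OO_F)|}{|K_{2i-1}(\thh(\OO_F),\OO_F)|}=|\Delta_F|^{\,i}\prod_{a=1}^{i}\gcd(a,i)^{[F:\Q]}.
\]
\end{thm}

Each proof starts by replacing $\thh(A)$ with a graded DGA. Theorem \ref{thm coordinates} then follows by the method of Hesselholt and Madsen \cite{HM97,HM01}, which was first used in several variables in \cite{AGHL}. For Theorem \ref{thm blowup} we realize the modules over this DGA as complexes with support on a blow-up. For Theorem \ref{thm integers} the main point is that the relevant homotopy fixed point spectra become even after base change to a perfectoid ring.

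\subsection{Perspectives}
Suppose that $[k:k^p]=p$, as for $k=\fp(t)$ or $\fp((t))$. Let $\phi$ be Euler's function. Theorem \ref{thm coordinates} gives
\begin{align*}
K_{2r+1}(\thh(k),k)&\cong\bigoplus_{w=1}^r\big(\W_{\lfloor r/w\rfloor}(k)\oplus\W_{\lfloor r/w\rfloor}\Omega^1_k\big)^{\oplus\phi(w)},\\
K_{2r}(\thh(k),k)&\cong\bigoplus_{w=1}^r\big(\W_{\lfloor r/w\rfloor}(k)\oplus\W_{\lfloor (r-1)/w\rfloor}\Omega^1_k\big)^{\oplus\phi(w)}.
\end{align*}

The cotangent bundle appears in Theorem \ref{thm blowup} through Koszul duality, as it does in the work of Ben-Zvi and Nadler on derived loop spaces \cite{BZN}. The Teichm\"uller twist reflects the Witt vector module structure on the $K$-theory of graded rings; compare \cite{HW}.

For $F=\Q$ the quotients in Theorem \ref{thm integers} are $1,2,3,8,5,72,7,\dots$. In particular $K_{2i}(\thh(\Z),\Z)\neq0$ for all $i\geq2$. Formulas of this kind are known for truncated Witt vectors \cite{Ang} and for connective Morava $K$-theory \cite{AKB}.

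\subsection{Future directions}
One would like to know $K_*(\thh(A),A)$ for every regular ring $A$, and we fall short of this. Theorem \ref{thm integers} does not give the individual groups or their orders. In characteristic $p$ we use that $\Omega^1_A$ is projective, which can fail for regular rings that are neither fields nor $F$-finite. Finally, the isomorphism of Theorem \ref{thm blowup} depends on the choice made in Proposition \ref{prop formal}, and we do not claim that it is natural for all ring maps.

\medskip
\textbf{Outline:} Section \ref{sec dga} constructs the DGA models and Section \ref{sec trace} collects the input from trace methods. Sections \ref{sec weight}, \ref{sec blowup} and \ref{sec integers} prove Theorems \ref{thm coordinates}, \ref{thm blowup} and \ref{thm integers} respectively.

\medskip
\textbf{Conventions:} We write $W_n\Omega^j_A$ for the de Rham--Witt forms of Langer and Zink \cite{LZ}, with $W_1\Omega^j_A=\Omega^j_{A/R}$ and $W_0\Omega^j_A=0$. The operators are $\mathsf F,\mathsf V,\mathsf R$ and $d$. We use the big forms through their $p$-typical decomposition
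\[
\W_r\Omega^j_A=\prod_{p\nmid m}W_{h(r,m)}\Omega^j_A,\qquad h(r,m)=\#\{i\geq0: p^im\leq r\}.
\]
The Teichm\"uller element $[c]$ acts on the $m$th factor by $[c^m]$. In case (b), cohomology is derived $p$-completed. From Section \ref{sec trace} on, $\thh$, $\tc$ and $K$ are $p$-completed, except in \S\ref{sec global}.

\section{A description of $\thh(A)$ as a DGA}\label{sec dga}

For a projective $A$-module $V$, let $\Lambda(V)[u]$ be the formal $A$-DGA which is exterior on $V$ in degree $1$ and polynomial on $u$ in degree $2$.

\begin{prop}\label{prop formal}
Let $A$ be admissible with $V=\Omega^1_{A/R}$ projective. After $p$-completion there is an equivalence of $E_1$ $A$-algebras $\Lambda(V)[u]\simeq\thh(A)$.
\end{prop}

\begin{proof}
Choose $a_i\in A$ such that the $da_i$ generate $V$, and let $P=\sph[x_i]$ be the spherical monoid ring of a free commutative monoid. The $a_i$ define an $E_\infty$-map $P\to A$, and hence a map of $E_\infty$ $A$-algebras
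\[
\LSym_A(\Sigma V')\simeq A\otimes_{\Z[x_i]}\hh(\Z[x_i])\simeq A\otimes_P\thh(P)\longrightarrow\thh(A),
\]
where $V'=\bigoplus A\,dx_i$. A section of $V'\to V$ gives a map $\LSym_A(\Sigma V)\to\thh(A)$. The source is graded with weight $n$ part $\Sigma^n\Lambda^nV$, so it is formal.

Let $u\in\thh_2(R;\Z_p)$ be the B\"okstedt class. It gives a map from the free $E_1$-algebra $A[u]$ to $\thh(A;\Z_p)$. As the target is $E_\infty$, we may multiply the two maps. The product is a $p$-adic equivalence, because $\thh_*(A;\Z_p)$ is the $p$-completion of $\Omega^*_{A/R}[u]$ by Hesselholt's theorem \cite[Corollary 6.9]{BMS}. In case (a) one also uses Popescu's theorem that $A$ is a filtered colimit of smooth $\fp$-algebras.
\end{proof}

If the $da_i$ form a basis, no section is needed, and the equivalence is natural for maps preserving the $a_i$.

Now let $\OO$ be the ring of integers in a finite extension of $\Q_p$, with uniformizer $\pi$. Put
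\[
T=\thh(\OO;\Z_p),\qquad T'=\thh(\OO/\sph[z];\Z_p),\qquad z\mapsto\pi.
\]
Then $\pi_*T'=\OO[u]$ by \cite[Proposition 11.10]{BMS}. The $E_\infty$ $\OO$-algebra $\Lambda=\OO\otimes_{\sph[z]}\thh(\sph[z])$ is the trivial square-zero extension $\OO\oplus\Sigma\OO$, and
\begin{equation}\label{eq relative}
T'\simeq T\otimes_\Lambda\OO.
\end{equation}
Krause and Nikolaus \cite{KN} describe $\pi_*T$ as the homology of the following DGA. We need the statement at the level of ring spectra.

\begin{prop}\label{prop dvr}
As an $E_1$ $\OO$-algebra, $T$ is equivalent to the commutative DGA
\[
D=\OO[u]\otimes\Lambda(\epsilon),\qquad |u|=2,\quad|\epsilon|=1,\quad\partial u=c\epsilon,
\]
where $c$ generates the different of $\OO$ over $\Z_p$.
\end{prop}

\begin{proof}
We have $\Lambda\simeq\OO\times_{\OO\oplus\Sigma^2\OO}\OO$. Tensoring with $T$ over $\Lambda$ gives a pullback $T\simeq T'\times_{T''}T'$ of $\OO$-algebras. The first map $T'\to T''$ identifies $T''$ with $T'\otimes_\OO(\OO\oplus\Sigma^2\OO)$. As an $E_1$-algebra $T'$ is free on $u$, so $T''$ is the formal DGA $\OO[u,\delta]/\delta^2$ with $|\delta|=2$. The second map is determined up to homotopy by the image of $u$, and it is an equivalence modulo $\delta$. After rescaling its source, it is therefore given by $u\mapsto u+c\delta$ for some $c\in\OO$.

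Replace the first map by the surjection from $\OO[u]\otimes(\OO\oplus\OO\delta\oplus\OO\epsilon)$, where $(\delta,\epsilon)^2=0$ and $\partial\delta=\epsilon$. The strict pullback consists of the elements $f+cf'\delta+g\epsilon$ with $f,g\in\OO[u]$, and is isomorphic to $D$. Finally $\OO/c=\pi_1T=\Omega^1_{\OO/\Z_p}$, so $c$ generates the different.
\end{proof}

\section{Trace methods}\label{sec trace}

For a connective ring spectrum $B$, the trace $K(B,\pi_0B)\to\tc(B,\pi_0B)$ is an equivalence \cite{DGM}. Hence the $p$-completion of $K(B,\pi_0B)$ depends only on that of $B$. If $B$ is an $\fp$-algebra, then $K(B,\pi_0B)$ is already $p$-complete.

\subsection{Graded rings}
A grading on $B$ splits $\thh(B)$ into $\T$-spectra $\thh(B)(\bn)$, and the Frobenius multiplies weights by $p$. The same holds for filtrations \cite[Appendix A]{AMMN}. For a pointed monoid $\Pi$ there is an equivalence of cyclotomic spectra
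\[
\thh(A\otimes\Sigma^\infty\Pi)\simeq\thh(A)\wedge\Bcy(\Pi)
\]
by \cite[Theorem 7.1]{HM97}. Put $\TF(B)(\bn)=\lim_{\mathsf F}\thh(B)(\bn)^{C_{p^k}}$.

\begin{lem}\label{lem TF}
Let $B$ be graded by $\N^J$ with $J$ finite. Suppose that $B(0)=A$ is discrete and that $B(\bn)$ is $|\bn|$-connective. If $p^v\geq q$, there is a natural isomorphism
\[
K_q(B,A)\cong\bigoplus_{\bn\notin p\N^J}\pi_q\TF(B)(p^v\bn).
\]
\end{lem}

\begin{proof}
Since $\thh(B)(\bn)$ is $|\bn|$-connective, $\tc(B,A)$ is the fiber of $\mathsf R-1$ on $\prod_{\bn\neq0}\TF(B)(\bn)$. The map $\mathsf R$ sends weight $\bn$ to weight $\bn/p$, and is zero if $p\nmid\bn$. So this fiber is $\prod_{p\nmid\bn}\lim_v\TF(B)(p^v\bn)$. The fiber of $\mathsf R$ in weight $\bn$ is $\Sigma\thh(B)(\bn)_{h\T}$, which is $(|\bn|+1)$-connective. Thus the towers are constant on $\pi_q$ once $p^v\geq q$, and only finitely many of them contribute.
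\end{proof}

We also use the $p$-adic Wirthm\"uller equivalence \cite[Lemma 8.2]{HM97}, which is natural in the $C_g$-spectrum $Z$:
\begin{equation}\label{eq wirth}
\lim_{\mathsf F}(Z\wedge_{C_g}\T_+)^{C_{p^k}}\simeq\Sigma Z^{C_{p^v}},\qquad v=v_p(g).
\end{equation}

\subsection{Equivariant homotopy groups}
Let $R$ be perfectoid and put $T_R=\thh(R)$. By \cite[Proposition 6.2]{BMS}, we have $\pi_*T_R^{h\T}=A_{\inf}[u,t]/(ut-\xi)$, and $\varphi\colon T_R\to T_R^{tC_p}$ has $(-3)$-truncated fiber. The spectrum $T_R^{hC_{p^v}}$ is the quotient of $T_R^{h\T}$ by $t\varphi(\xi)\cdots\varphi^v(\xi)$; see \cite[\S3]{Rig}. Hence it is even, with
\begin{equation}\label{eq hfp}
\pi_{2j}T_R^{hC_{p^v}}\cong W_{v+1}(R)\ \ (j\geq0),\qquad \pi_{2j}T_R^{hC_{p^v}}\cong W_v(R)\ \ (j<0).
\end{equation}

For a complex $\T$-representation $\lambda$, put
\[
\TR^n_{q-\lambda}(S)=\pi_q(\thh(S)\wedge S^\lambda)^{C_{p^{n-1}}},\qquad
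\ell(r)=\#\{0\leq i<n:\dim_\C\lambda^{C_{p^i}}\leq r\}.
\]
The following is \cite[Theorem 2.2.2]{HM01} in case (a). For $p$-torsion free $R$ it is contained in \cite{Sul26}. We include the argument of Hesselholt and Madsen to cover all $R$ and to record the module structure.

\begin{prop}\label{prop TR}
For admissible $S$ there is an isomorphism of $W_n(S)$-modules, natural in the $R$-algebra $S$,
\[
\bigoplus_{r\geq0}W_{\ell(r)}\Omega_S^{q-2r}\cong\TR^n_{q-\lambda}(S).
\]
\end{prop}

\begin{proof}
First let $S=R$. In degrees below $2\dim\lambda$, the map $\mathsf R$ is an isomorphism onto the group attached to $n-1$ and $\lambda^{C_p}$. In the other degrees fixed points agree with homotopy fixed points, by the bound on the fiber of $\varphi$. Moreover $T_R\wedge S^\lambda\simeq\Sigma^{2\dim\lambda}T_R$ as Borel $T_R$-modules, by evenness. So \eqref{eq hfp} shows that the odd groups vanish, that $\TR^n_{2r-\lambda}(R)$ is free over $W_{\ell(r)}(R)$ on one class $\beta_r$, and that $\mathsf F^i\beta_r$ generates $\TR^{n-i}_{2r-\lambda}(R)$.

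Since $\TR^n_1(R)=0$, the operator $d$ on $\TR^n_*(S)$ is $W_n(R)$-linear and $\eta$ acts trivially. The Witt complex structure \cite{HM04,Cos} thus gives a map $W_n\Omega^*_S\to\TR^n_*(S)$. (For $p=2$, one gets $(da)^2=0$ by applying $d$ to $\mathsf Fda=a\,da+d\delta(a)$.) We claim that multiplication by the $\beta_r$ induces the stated isomorphism.

Suppose this holds for a polynomial $R$-algebra $S$ and all $n$. The weight decomposition of $\Bcy(\N)$ shows, as in \cite[\S3]{HM04}, that $M^n(S[y])$, for $M^n=\TR^n_{*-\lambda}$, is the completed direct sum of the following copies of $M^n(S)$ and $M^{n-i}(S)$:
\begin{gather*}
M^n(S)[y]^j\ \ (j\geq0),\qquad M^n(S)[y]^{j-1}d[y]\ \ (j\geq1),\\
\mathsf V^i(M^{n-i}(S)[y]^j),\quad d\mathsf V^i(M^{n-i}(S)[y]^j)\qquad(0<i<n,\ p\nmid j).
\end{gather*}
The same expressions with $M^n=W_n\Omega^*$ span $W_n\Omega^*_{S[y]}$ \cite{HM04,Cos}, and the case $\lambda=0$ shows that this sum is direct as well. Multiplication by $\beta_r$ respects the decompositions, since $d\beta_r=0$ and $\beta_r\mathsf V^i(x)=\mathsf V^i(\mathsf F^i(\beta_r)x)$. Replacing $n$ by $n-i$ replaces $\ell(r)$ by $\max(\ell(r)-i,0)$. This proves the claim for $S[y]$, and so for all polynomial algebras.

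Before completion, both sides commute with base change along $W_n(S)\to W_n(S')$ for $S\to S'$ \'etale, and both satisfy Zariski descent. The groups found above have bounded $p$-power torsion, so completion is exact on them. The claim follows for smooth $S$. Case (a) follows by Popescu's theorem.
\end{proof}

\section{Weight decomposition on topological Hochschild homology}\label{sec weight}

\subsection{The cyclic bar construction}
Let $\Pi_w$ be the free pointed monoid on $S^{2w}$, for $w=0,1$. Let $\Pi_\epsilon=S^0\vee S^1$ be the square-zero monoid. Put $\lambda_n=\C(1)\oplus\dots\oplus\C(n)$, which restricts to the regular representation of $C_n$.

The weight $n\geq1$ part of the cyclic bar construction of the free monoid on a pointed space $Z$ is $Z^{\wedge n}\wedge_{C_n}(\Delta^{n-1}\times\T)_+$. For the square-zero monoid, the boundary of the simplex is collapsed \cite[\S7.2]{HM97}. The barycenter of $\Delta^{n-1}$ is $C_n$-fixed, and $S^1\wedge\Delta^{n-1}/\partial\Delta^{n-1}$ is the sphere of the real regular representation. Hence there are equivariant equivalences
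\begin{equation}\label{eq one variable}
\Bcy(\Pi_w)(n)\simeq S^{w\lambda_n}\wedge(\T/C_n)_+,\qquad
\Sigma\Bcy(\Pi_\epsilon)(n)\simeq S^{\lambda_n}\wedge(\T/C_n)_+.
\end{equation}
For a finite set $I$ let $\Pi=\Pi_1\wedge\bigwedge_{i\in I}\Pi_\epsilon$, graded by $\N^{\{0\}\sqcup I}$. Write $C(\bn)$ for the weight $\bn$ part of $\Bcy(\Pi)$.

\begin{lem}\label{lem weights}
Let $\bn\neq0$ have greatest common divisor $g$, and put $\lambda=\bigoplus_i\lambda_{n_i}$. Then
\[
\Sigma^{e(\bn)}C(\bn)\simeq S^\lambda\wedge(\T/C_g)_+\wedge\big((S^1)^{s(\bn)-1}\big)_+,
\]
where $\T$ acts trivially on the last factor.
\end{lem}

\begin{proof}
The cyclic bar construction preserves smash products, so the left side is $S^\lambda\wedge(\prod_{n_i>0}\T/C_{n_i})_+$. The product is a torus of dimension $s(\bn)$ on which $\T$ acts through the cocharacter $\bn$. An automorphism of the torus carries $\bn$ to $(g,0,\dots,0)$.
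\end{proof}

\subsection{Proof of Theorem \ref{thm coordinates}}
Suppose first that $I$ is finite. By Proposition \ref{prop formal} we may replace $\thh(A)$ by $B=A\otimes\Sigma^\infty\Pi$. Fix $v$ with $p^v\geq q$. Every weight not divisible by $p$ is uniquely of the form $m\bn$, with $\bn$ primitive and $p\nmid m$. Write $s=s(\bn)$ and $e=e(\bn)$. By Lemma \ref{lem weights} and \eqref{eq wirth},
\[
\TF(B)(p^vm\bn)\simeq\Sigma^{1-e}(\thh(A)\wedge S^\lambda)^{C_{p^v}}\wedge\big((S^1)^{s-1}\big)_+,
\]
where $\dim\lambda^{C_{p^i}}=p^{v-i}m|\bn|$ for $0\leq i\leq v$. The torus splits stably into spheres, so Proposition \ref{prop TR} gives
\[
\pi_q\TF(B)(p^vm\bn)\cong\bigoplus_{r}\bigoplus_{j=0}^{s-1}\big(W_{\ell(r)}\Omega_A^{q+e-j-2r-1}\big)^{\oplus\binom{s-1}{j}},
\]
with $\ell(r)=\#\{0\leq i\leq v:p^im|\bn|\leq r\}$. Only terms with $2r\leq q+e$ occur. For these $r\leq p^v|\bn|$, and so $\ell(r)=h(\lfloor r/|\bn|\rfloor,m)$. Summing over $m$ and $\bn$ and applying Lemma \ref{lem TF} proves the formula.

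The isomorphism is compatible with enlarging the set of exterior variables. If $I$ is infinite we are in case (a), and we pass to the colimit over its finite subsets. \qed

\subsection{Line bundles}
For a free $S$-module $L$ of rank one, let $S[L]$ and $S[\Sigma^2L]$ be the free $E_1$ $S$-algebras on $L$ and $\Sigma^2L$. They are graded with $L$ in weight one. A map of pairs $(S,L)\to(S',L')$ is a map of $R$-algebras with a semilinear map $L\to L'$, which need not carry a basis to a basis.

\begin{prop}\label{prop line}
For admissible $S$ the following hold, naturally in $(S,L)$.
\begin{enumerate}
\item $K_q(S[\Sigma^2L],S)\cong\bigoplus_{r\geq1}\W_r\Omega_S^{q-2r-1}\otimes[L]$.
\item For $p\nmid m$, the group $W_{v+1}\Omega^j_S\otimes[L^m]$ is a direct summand of $\pi_{j+1}\TF(S[L])(p^vm)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a basis $x$ of $L$ and let $n=p^vm$. By \eqref{eq one variable} and \eqref{eq wirth},
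\[
\pi_q\TF(S[\Sigma^{2w}L])(n)\cong\TR^{v+1}_{q-1-w\lambda_n}(S).
\]
Proposition \ref{prop TR} and Lemma \ref{lem TF} now give both statements, naturally for maps that preserve $x$. It remains to show that the endomorphism $x\mapsto cx$, for $c\in S$, acts on this group by $[c^m]$.

This endomorphism is the composite of $x\mapsto yx$, with values in $S[y][\Sigma^{2w}L]$, and $y\mapsto c$. The first map comes from a map of monoids $\Pi_w\to\Pi_0\wedge\Pi_w$. Under \eqref{eq one variable}, it acts in weight $n$ by the diagonal of $\T/C_n$. It is therefore induced from the $C_n$-map given by multiplication with the fixed point of $\Bcy(\Pi_0)$ at the barycenter of $y^{\wedge n}$. As a $C_{p^v}$-fixed point, this represents $[y^m]\in W_{v+1}(S[y])$. The naturality of \eqref{eq wirth} finishes the proof.
\end{proof}

\section{The blow-up of the cotangent bundle}\label{sec blowup}

Let $A$, $d$, $Y$, $\tY$ and $E$ be as in Theorem \ref{thm blowup}. Put $V=\Omega^1_{A/R}$, so that $Y=\Spec\Sym_A(V^\vee)$.

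\subsection{A fiber sequence}
The functor $\sh\colon(M_n)\mapsto\bigoplus_n\Sigma^{2n}M_n$ from graded chain complexes to chain complexes is symmetric monoidal. For the $\Gm$-schemes $Z$ below, put
\[
K^{\sh}(Z)=K\big(\Perf(Z/\Gm)\otimes_{\Perf(B\Gm),\,\sh}\Perf(\Z)\big).
\]
Base change along $\sh$ preserves localization sequences and semiorthogonal decompositions. It takes the category generated by the twists of an object with graded endomorphism DGA $G$ to $\Perf(\sh G)$. In particular $K^{\sh}(Z)=K(Z)$ if the action is trivial.

For a line bundle $L$ on a scheme $Z$, give $L$ weight one, and let $N(Z,L)$ be the cofiber of $K(Z)\to K^{\sh}(\Spec_Z\Sym L)$. This satisfies Zariski descent in $Z$. For $Z=\Spec S$ it is $K(S[\Sigma^2L],S)$.

\begin{prop}\label{prop fiber}
The canonical section of $\OO(E)$ gives a fiber sequence
\[
K(\Lambda(V)[u],A)\longrightarrow N(Y,\OO)\longrightarrow N(\tY,\OO(E)).
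\]
\end{prop}

\begin{proof}
Let $P=Y\times\mathbb A^1$, where the coordinate $u$ has weight one and $Y$ has weight zero. Let $Q$ be the blow-up of $P$ along the zero section $\Spec A$. Its exceptional divisor is a $\mathbb P^d$-bundle $f\colon E'\to\Spec A$. Let $\Gamma\subset Q$ be the strict transform of the $u$-axis, and put $U=Q\setminus\Gamma$.

A point of $U$ consists of a line $l\subset V$, a vector $z\in l$ and a linear form on $l$. Its coordinate $u$ is the value of the form on $z$. Thus $U=\Spec_{\tY}\Sym\OO(E)$, the map $U\to P$ sends $u$ to the canonical section of $\OO(E)$, and $E'\cap U$ is the preimage of $E$.

The subscheme $\Gamma$ lies in the chart $\Spec\Sym_A(V^\vee)[u]$, in which $V^\vee$ has weight $-1$ and generates the ideal of $\Gamma$. Equivariant perfect complexes supported on $\Gamma$ are generated by the twists of $\OO_\Gamma$. Contraction on the Koszul complex identifies the endomorphisms of $\OO_\Gamma$ with the formal DGA $\bigoplus_n\Sigma^{-n}\Lambda^nV\otimes_AA[u]$, with $V$ in weight one. Applying $\sh$ gives $\Lambda(V)[u]$. We obtain a fiber sequence
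\begin{equation}\label{eq localization}
K(\Lambda(V)[u])\longrightarrow K^{\sh}(Q)\longrightarrow K^{\sh}(U).
\end{equation}

The semiorthogonal decomposition of a blow-up \cite{BS} gives
\[
K^{\sh}(Q)\simeq K^{\sh}(P)\oplus K(A)^{\oplus d},
\]
where the $i$th copy of $K(A)$ is generated by $\OO_{E'}(iE')$ for $1\leq i\leq d$. Consider the functor $\Phi(\mathcal F)=Rf_*(\mathcal F(E')|_{E'})$. The bundles $\OO(-1),\dots,\OO(-d)$ on $\mathbb P^d$ are acyclic, and the restriction of $\OO_{E'}((i+1)E')$ to $E'$ is an extension of $\OO(-i-1)$ by $\OO(-i)[1]$. So $\Phi$ kills $K^{\sh}(P)$ and the first $d-1$ copies of $K(A)$, and it is an equivalence on the last copy. Since $\Gamma$ meets $E'$ transversally in a section, $\Phi(\OO_\Gamma)$ is invertible. Hence $\Phi$ is also an equivalence on the summand $K(A)$ of $K(\Lambda(V)[u])$. Taking fibers of $\Phi$ in \eqref{eq localization}, we get a fiber sequence
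\[
K(\Lambda(V)[u],A)\longrightarrow K^{\sh}(P)\oplus K(A)^{\oplus(d-1)}\longrightarrow K^{\sh}(U).
\]
By the blow-up formula for $\tY$, the second map carries $K(Y)\oplus K(A)^{\oplus(d-1)}$ by an equivalence to the summand $K(\tY)$ of $K^{\sh}(U)$. Dividing by these summands proves the proposition.
\end{proof}

\subsection{Vanishing of cohomology}
Let $\mathcal C^j_r$ be the fiber of
\[
R\Gamma(Y,\W_r\Omega^j_Y)\longrightarrow R\Gamma(\tY,\W_r\Omega^j_{\tY}(E)).
\]

\begin{lem}\label{lem vanishing}
The cohomology of $\mathcal C^j_r$ is concentrated in degree $d$.
\end{lem}

\begin{proof}
The scheme $\tY$ is affine over a $\mathbb P^{d-1}$-bundle over $\Spec A$, so quasi-coherent sheaves on it have no cohomology above degree $d-1$. The kernel of $W_n\OO/p\to\OO/p$ has square zero. Hence the kernel and cokernel of $p$ on $\W_r\Omega^j(E)$ are finite extensions of quasi-coherent sheaves. It follows that $\mathcal C^j_r/p$, and so the $p$-complete complex $\mathcal C^j_r$, has no cohomology above degree $d$.

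Vanishing below degree $d$ may be checked locally on $\Spec A$, so assume that $V$ is free. For $J\subset\{1,\dots,d\}$ put
\[
S_J=A[u,\zeta_1,\dots,\zeta_d][\zeta_i^{-1}:i\in J],
\]
a discrete ring with $u$ in weight $1$ and the $\zeta_i$ in weight $-1$. Let $S^0_J$, $L_J$ and $S^+_J$ be its parts of weight $0$, of weight $1$ and of nonnegative weight. Then $S_J^+=S_J^0[L_J]$. The pair $(S^0_\emptyset,L_\emptyset)$ is $(Y,\OO)$, with coordinates $u\zeta_i$. The other pairs are the intersections of the standard charts of $(\tY,\OO(E))$. So $\mathcal C^j_r$ is the total complex of the cube $J\mapsto\W_r\Omega^j_{S^0_J}\otimes[L_J]$. By Proposition \ref{prop line}(2), it suffices to show, for $n\geq1$, that the total complex of
\begin{equation}\label{eq cube}
J\longmapsto\pi_*\TF(S_J^+)(n)
\end{equation}
is exact below degree $d$.

In every positive weight, $\Bcy(\N)\to\Bcy(\Z)$ is an equivalence on the fixed points of all finite subgroups. Therefore $\TF(S_J^+)(n)\simeq\TF(S_J)(n)$. For $J\neq\emptyset$ this holds because $S_J=S_J^0[\zeta_i^{\pm1}]$ for $i\in J$. For $J=\emptyset$, both sides map by an equivalence to $\TF(S_\emptyset[u^{-1}])(n)$, since positive total weight forces positive weight in $u$.

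Now $\thh(S_J)$ is the smash product of $\thh(A[u])$ with a copy of $\Bcy(\Z)_+$ for each $i\in J$ and a copy of $\Bcy(\N)_+$ for each $i\notin J$. The map $\Bcy(\N)_+\to\Bcy(\Z)_+$ is stably a split injection of graded $\T$-spectra. Indeed, it is an equivalence in positive weights, and its source is $S^0$ in weight zero and trivial in negative weights. Hence \eqref{eq cube} is a finite sum of cubes, each of which is either constant in some direction or zero away from the last vertex. Its total complex is therefore exact below degree $d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm blowup}}
Choose a finite affine cover of $\tY$ on which $\OO(E)$ is trivial. Propositions \ref{prop formal}, \ref{prop fiber} and \ref{prop line}(1) give a \v Cech spectral sequence
\[
E_2^{a,b}=\bigoplus_{r\geq1}H^a(\mathcal C_r^{b-2r-1})\Longrightarrow K_{b-a}(\thh(A),A).
\]
By Lemma \ref{lem vanishing} it is concentrated in the column $a=d$. So $K_q(\thh(A),A)\cong\bigoplus_rH^d(\mathcal C_r^{q+d-2r-1})$. As $Y$ is affine, this is the group in the statement. \qed

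\section{Algebraic $K$-theory of $\thh(\OO_F)$}\label{sec integers}

Let $\OO$, $T$, $T'$, $D$ and $c$ be as in Section \ref{sec dga}. Let $R$ be the $p$-completion of $\OO[\pi^{1/p^\infty}]$, a $p$-torsion free perfectoid ring. Give $u$ and $\epsilon$ weight one. For $m\geq1$ put
\[
X(m)=\thh(D)(m),\qquad H(m)=\hh(D/\OO)(m).
\]
Since $D$ is an $\OO$-algebra, $X(m)$ is a $\T$-equivariant $T$-module, and $H(m)=\OO\otimes_TX(m)$. We also use the base changes
\[
X'(m)=T'\otimes_TX(m),\qquad X_R(m)=T_R\otimes_TX(m).
\]

Filter $D$ by the powers of the differential ideal $(\epsilon)$. The associated graded is $\OO\otimes\Sigma^\infty(\Pi_1\wedge\Pi_\epsilon)$. So $X(m)$ has a finite decreasing filtration, indexed by $0\leq b\leq m$, with
\begin{equation}\label{eq gr}
\gr^bX(m)=T\wedge C(m-b,b).
\end{equation}
By Lemma \ref{lem weights}, the suspension spectrum of $C(m-b,b)$ is finite, with cells in dimensions from $2m-1$ to $2m+1$.

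\subsection{Frobenius morphism on the weight decomposition}
We use that $\varphi\colon T\to T^{tC_p}$ has $(-2)$-truncated fiber. This is the statement that $\OO$ is $F$-smooth of $F$-dimension at most one; see \cite{BhM} and \cite[\S2.2]{Rig}.

\begin{lem}\label{lem frobenius}
If $p\nmid m$, then $(\Fil^bX(m))^{tC_p}=0$. For every $m$, the Frobenius
\[
\Fil^{\lceil b/p\rceil}X(m)\longrightarrow(\Fil^bX(pm))^{tC_p}
\]
has $(2m-1)$-truncated fiber. The same holds for $X_R$.
\end{lem}

\begin{proof}
It suffices to consider the graded pieces \eqref{eq gr}. Each $C(\bn)$ is a finite $C_p$-complex, so $(T\wedge C(\bn))^{tC_p}\simeq T^{tC_p}\wedge C(\bn)^{C_p}$. The fixed points are trivial if $p\nmid\bn$, and the cyclotomic structure identifies $C(p\bn)^{C_p}$ with $C(\bn)$. So on each graded piece the fiber is the smash product of the fiber of $\varphi$ with a finite spectrum of dimension at most $2m+1$. The proof for $X_R$ is identical.
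\end{proof}

\begin{lem}\label{lem window}
Let $i\geq1$. For $q=2i-1$ and $q=2i$,
\[
K_q(D,\OO)\cong\bigoplus_{i/p<m\leq i}\pi_qX(m)^{h\T}.
\]
\end{lem}

\begin{proof}
By \cite{NS}, $K(D,\OO)$ is the fiber of
\[
\varphi-\mathrm{can}\colon\prod_{m\geq1}X(m)^{h\T}\longrightarrow\prod_{m\geq1}X(m)^{t\T},
\]
and $X(m)^{t\T}\simeq(X(m)^{tC_p})^{h\T}$. The factors with $m>i$ form a subobject. It has a complete filtration with layers $\Sigma X(m)_{h\T}$, so it is $(2i+2)$-connective. We may therefore restrict both products to $m\leq i$.

Project the resulting spectrum to $\prod_{i/p<m\leq i}X(m)^{h\T}$. Since $X(m)^{t\T}=0$ for $p\nmid m$, the fiber of this projection is the fiber of
\[
\varphi-\mathrm{can}\colon\prod_{m\leq i/p}X(m)^{h\T}\longrightarrow\prod_{m\leq i/p}X(pm)^{t\T}.
\]
This map is triangular with $\varphi$ on the diagonal. Only weights $m\leq i-1$ occur in the source, so its fiber is $(2i-3)$-truncated by Lemma \ref{lem frobenius}.
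\end{proof}

\subsection{Homology of the summands}

\begin{lem}\label{lem homology}
\begin{enumerate}
\item The homology of $H(m)$ lies in degrees $2m-1$ and $2m$. Both groups have order
\[
h_m=\prod_{a=1}^m\big|\OO/c\gcd(a,m)\big|.
\]
\item The homology of $(\Fil^bH(m))_{h\T}[1/p]$ lies in degree $2m-1$, and it vanishes if $b=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The normalized Hochschild complex of $D$ is a commutative DGA under the shuffle product. Put $\sigma=[u]$ and $\gamma_b=[\epsilon|\cdots|\epsilon]$, with $b$ entries. Let $D'$ be spanned by the $\gamma_b$ and the $\sigma\gamma_b$ for $b\geq0$. These elements are cycles for the Hochschild differential, and the internal differential is
\[
\partial\gamma_b=0,\qquad\partial(\sigma\gamma_{b-1})=\pm c\gamma_1\gamma_{b-1}=\pm bc\,\gamma_b.
\]
So $D\otimes D'$ is a subcomplex. Its inclusion is a quasi-isomorphism for the Hochschild differential alone, by the standard calculations for polynomial and exterior algebras. Hence it is a quasi-isomorphism.

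Both $D$ and $D'$ are $\OO$ in weight zero. In positive weights, $D(a)\simeq\Sigma^{2a-1}\OO/ac$ and $D'(b)\simeq\Sigma^{2b}\OO/bc$. The K\"unneth formula gives (1).

(2) After inverting $p$, the Hochschild--Kostant--Rosenberg map is a filtered quasi-isomorphism of mixed complexes onto $\Omega_D=D[1/p]\otimes\Lambda(du)\otimes\Q[d\epsilon]$; see \cite[\S5.4]{Lod}. The de Rham differential preserves the weights in $u$ and in $\epsilon$ separately, and it is exact in positive weight. So the cyclic homology of $\Fil^b$ is the homology of $\Fil^b(\Omega_D/d\Omega_D)$ with respect to $\partial$. In weight $m$, the quotient $\Omega_D/d\Omega_D$ has the basis
\[
\alpha_j=u^{m-j}(d\epsilon)^j\ \ (0\leq j<m),\qquad
\omega_j=u^{m-j}\epsilon(d\epsilon)^{j-1}\ \ (0<j\leq m).
\]
The subscript is the filtration, and $\partial\alpha_j=(m-j)c\,\omega_{j+1}$. Thus the homology of $\Fil^b$ is spanned by $\omega_b$ if $b>0$, and is zero if $b=0$.
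\end{proof}

\begin{prop}\label{prop even}
The homotopy groups of $X'(m)^{h\T}$ are finite, and they vanish in odd degrees.
\end{prop}

\begin{proof}
Put $Z^b(m)=(\Fil^bX_R(m))^{h\T}$. We first show that $Z^b(m)[1/p]$ is even, and is zero if $b=0$. We argue by induction on $v_p(m)$, using the sequence
\[
\Sigma(\Fil^bX_R(m))_{h\T}\longrightarrow Z^b(m)\longrightarrow(\Fil^bX_R(m))^{t\T}.
\]
The Postnikov filtration of $T_R$ filters the first term with layers
\[
\Sigma^{2j+1}R\otimes_\OO(\Fil^bH(m))_{h\T},\qquad j\geq0.
\]
So the assertion holds for the first term, by Lemma \ref{lem homology}(2). The third term is zero if $p\nmid m$. Otherwise it agrees with $Z^{\lceil b/p\rceil}(m/p)$ in high degrees, by Lemma \ref{lem frobenius}. It is $2$-periodic, being a module over $T_R^{t\T}$, so the assertion holds for it by induction.

Next we show that $Z^b(m)$ itself is even, by descending induction on $b$. By Lemma \ref{lem weights}, the cofiber of $Z^{b+1}(m)\to Z^b(m)$ is a finite sum of shifts of spectra $T_R^{hC_{p^v}}$. Its homotopy groups are $p$-torsion free by \eqref{eq hfp}. If $Z^{b+1}(m)$ is even, then the odd groups of $Z^b(m)$ inject into these groups. They are also torsion by the first step, so they vanish.

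Thus $X_R(m)^{h\T}$ is even and has torsion homotopy groups. By \cite[Corollary 11.8]{BMS}, $T_R$ is the $p$-completion of $T'\otimes_{\sph[z]}\sph[z^{1/p^\infty}]$. So $T'$ is a retract of $T_R$ as an equivariant $T$-module, and $X'(m)^{h\T}$ is also even with torsion homotopy groups.

It remains to see that these groups are finitely generated over $\Z_p$. By \eqref{eq gr} it suffices to check this for $T'^{hC_{p^v}}$. Let $k$ be the residue field of $\OO$, let $\mathfrak S=W(k)[[z]]$, and let $E_\pi$ be the Eisenstein polynomial of $\pi$. Then $\pi_*T'^{h\T}=\mathfrak S[u,t]/(ut-E_\pi)$ by \cite[Proposition 11.10]{BMS}. The spectrum $T'^{hC_{p^v}}$ is the quotient of $T'^{h\T}$ by an Euler class $gt$ with $g\in\mathfrak S$. Over $R$ the element $g$ becomes a unit multiple of $\varphi(\xi)\cdots\varphi^v(\xi)$, so $p\nmid g$. The nonzero homotopy groups are therefore $\mathfrak S/g$ and $\mathfrak S/gE_\pi$, which are finite over $W(k)$ by Weierstrass preparation.
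\end{proof}

\subsection{Calculation of the orders}
The first fiber sequence in the next proof is a topological form of the descent along $\sph\to\sph[z]$ used in \cite{KN,LW}.

\begin{prop}\label{prop ratio}
The homotopy groups of $X(m)^{h\T}$ are finite. The quotient $|\pi_{2i}X(m)^{h\T}|/|\pi_{2i-1}X(m)^{h\T}|$ equals $h_m$ if $i=m$, and equals $1$ otherwise.
\end{prop}

\begin{proof}
There is a cofiber sequence of $\Lambda$-modules $\Lambda\to\OO\to\Sigma^2\OO$. So \eqref{eq relative} gives an equivalence of $T$-modules $T'/T\simeq\Sigma^2T'$. The spectrum of $T$-linear maps from $T'/T$ to $\Sigma^2T'$ is equivalent to
\[
\mathrm{map}_\Lambda(\OO,T')\simeq\prod_{j\geq0}\Sigma^{-2j}T',
\]
which is even. Hence the equivalence lifts to the homotopy fixed points of this mapping spectrum, that is, to a $\T$-equivariant equivalence. Tensoring with $X(m)$ gives an equivariant fiber sequence
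\[
X(m)\longrightarrow X'(m)\longrightarrow\Sigma^2X'(m).
\]
Put $M_i=\pi_{2i}X'(m)^{h\T}$. By Proposition \ref{prop even} these groups are finite, and we have an exact sequence
\[
0\to\pi_{2i}X(m)^{h\T}\to M_i\to M_{i-1}\to\pi_{2i-1}X(m)^{h\T}\to0.
\]
The cofiber sequence $\Sigma^{-2}X'(m)^{h\T}\xrightarrow{t}X'(m)^{h\T}\to X'(m)$ gives a second exact sequence,
\[
0\to\pi_{2i-1}X'(m)\to M_i\xrightarrow{t}M_{i-1}\to\pi_{2i-2}X'(m)\to0.
\]
So the quotient in the statement equals $|\pi_{2i-1}X'(m)|/|\pi_{2i-2}X'(m)|$.

The Postnikov filtration of $T'$ filters $X'(m)$ with layers $\Sigma^{2j}H(m)$ for $j\geq0$. By Lemma \ref{lem homology}(1), these layers occupy disjoint ranges of degrees, in increasing order. Hence $\pi_qX'(m)$ has order $h_m$ for $q\geq2m-1$ and is zero for smaller $q$. The result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm integers}}\label{sec global}
The map $\thh(\OO_F)\to\OO_F$ is a rational equivalence and an isomorphism on $\pi_0$. So $K(\thh(\OO_F),\OO_F)$ has torsion homotopy groups, and it is the sum of its $p$-primary parts. Its $p$-completion is the product, over the primes $\mathfrak p\mid p$, of the $p$-completed spectra $K(D,\OO)$ attached to $\OO=\OO_{F,\mathfrak p}$. By Lemma \ref{lem window} and Proposition \ref{prop ratio}, these have finite homotopy groups, so the $p$-completion agrees with the $p$-primary part. The same two results show that the prime $\mathfrak p$ contributes the factor $h_i$ to the quotient of orders.

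If $p>i$ is unramified in $F$, then $H(m)=0$ for $m\leq i$, and so $X(m)=0$. Hence only finitely many primes contribute in each degree, and the groups are finite. Since the norm of the different is $|\Delta_F|$, the product of the local factors is
\[
\prod_{\mathfrak p}\prod_{a=1}^i\big|\OO_{F,\mathfrak p}/c_{\mathfrak p}\gcd(a,i)\big|=|\Delta_F|^{\,i}\prod_{a=1}^i\gcd(a,i)^{[F:\Q]}.
\]
This completes the proof. \qed

\end{document}
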